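\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{open_problem}{Open Problem}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\Trel}{T_{\mathrm{rel}}}
\newcommand{\Tmix}{T_{\mathrm{mix}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{On the dynamic exponent of one-dimensional Kawasaki dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spin-exchange dynamics for the Ising model goes back to Kawasaki in 1966. Neighboring spins are swapped at rates reversible for the Gibbs measure, so the magnetization is conserved. In dimension one its dynamic critical exponent was predicted in the early 1980s to be $z=5$.

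We prove this prediction, with bounds that match up to universal constants. With $\xi=e^{2\beta}$, the equilibrium spin autocorrelation on $\BZ$ is of order $(1+t/\xi^5)^{-1/2}$ at all times and temperatures. On a ring of length $L$ with zero magnetization, the relaxation time is of order $L^2\xi^2\min\{L,\xi\}$. More generally, we find the order of the relaxation time for any number $k\ge3$ of minority spins, and show that there are four regimes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kawasaki \cite{Kaw} proposed spin-exchange dynamics in 1966, in order to describe diffusion near a critical point. It is the standard microscopic model for binary alloys and lattice gases, and the lattice representative of Model B in the classification of Hohenberg and Halperin \cite{HH}. Near criticality, a region whose size is the correlation length $\xi$ is expected to relax in time $\xi^z$, where $z$ is called the dynamic exponent.

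The Ising chain is critical at zero temperature. For the conservative dynamics, the value $z=5$ comes from the work of Haake and Thol \cite{HT}, Zwerger \cite{Zw}, and Cordery, Sarker and Tobochnik \cite{CST}. It is larger than the value $4-\eta=3$ of the conventional theory, because the mobility vanishes at the critical point. The inequality $z\ge5$ follows from a variational argument. The reverse inequality requires excluding every slower mode, and to our knowledge it has not been proved. We prove it here.

We consider spins $\sigma_x\in\{-1,+1\}$ on $\BZ$ or on the ring $\BZ_L$, with energy $H=-\sum_x\sigma_x\sigma_{x+1}$ and inverse temperature $\beta\in[0,\infty)$. A plus spin is a \emph{particle}, a minus spin is a \emph{hole}, and a \emph{cluster} is a maximal run of particles. Set
\[
q=e^{-4\beta},\qquad \xi=e^{2\beta}=q^{-1/2}.
\]
The Kawasaki dynamics is given by the following rules:
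\begin{enumerate}
\item Each bond carries an independent Poisson clock of rate $1$.
\item When a clock rings, the spins at the ends of its bond attempt an exchange.
\item The exchange is accepted with probability $\min\{1,e^{-\beta\Delta H}\}$. This equals $q$ if the exchange increases the number of clusters, and $1$ otherwise.
\end{enumerate}

On $\BZ_L$ with $k$ particles, the reversible law is $\BP(\sigma)\propto q^{N(\sigma)}$, where $N$ counts the clusters. On $\BZ$ we start from the zero-field Gibbs measure $\mu$, which is reversible. It satisfies
\begin{equation}\label{eq:static}
\mu(\sigma_0\sigma_x)=(\tanh\beta)^{|x|},\qquad \tanh\beta=1-\frac2{\xi+1},\qquad \sum_x\mu(\sigma_0\sigma_x)=\xi .
\end{equation}
In particular the correlation length is asymptotic to $\xi/2$ as $\beta\to\infty$.

\section{Results and Open Problems}

Throughout, $c$ and $C$ are positive universal constants, and $a\asymp b$ means $ca\le b\le Ca$. Let $\Gamma(t)$ be the expectation of $\sigma_0(0)\sigma_0(t)$ for the dynamics on $\BZ$ started from $\mu$. Our first result identifies $\xi^5$ as the time scale of the infinite chain.

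\begin{theorem}\label{thm:line}
For all $\beta\ge0$ and $t\ge0$,
\begin{equation}
\Gamma(t)\asymp\Big(1+\frac{t}{\xi^5}\Big)^{-1/2}.
\end{equation}
\end{theorem}

Our second result concerns the relaxation time $\Trel$, the inverse of the spectral gap. By flipping all spins we may assume $k\le L/2$.

\begin{theorem}\label{thm:ring}
For all $\beta\ge0$ and $3\le k\le L/2$, the dynamics on $\BZ_L$ with $k$ particles satisfies
\begin{equation}\label{eq:four}
\Trel\asymp
\begin{cases}
kL^2/q, & q\le 1/L^{2},\\
k/q^2, & 1/L^{2}\le q\le 1/(kL),\\
L^{1/2}(k/q)^{3/2}, & 1/(kL)\le q\le k/L,\\
L^2, & k/L\le q.
\end{cases}
\end{equation}
In particular, if $k\ge L/4$ then $\Trel\asymp L^2\xi^2\min\{L,\xi\}$.
\end{theorem}

\begin{remark}
The four lines have the following interpretation. In the first two there is typically one cluster. It changes position by diffusing in the first, and by evaporating into a new cluster elsewhere in the second. In the third, mass diffuses between many clusters. In the fourth, the particles are essentially free.
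\end{remark}

The proof of Theorem \ref{thm:ring} also controls the worst-case total variation mixing time $\Tmix$. For $L$ of order $\xi$ the following bound gives $\Tmix=\xi^{5+o(1)}$.

\begin{corollary}\label{cor:mix}
If $L$ is even, $6\le L\le\xi$ and $k=L/2$, then
\[
cL^3\xi^2\le \Tmix\le CL^3\xi^2\,\beta\log L .
\]
\end{corollary}

The rates enter the proofs only through the Dirichlet form. The results therefore hold for all translation invariant, finite range, reversible exchange rates within constant factors of ours, such as the heat-bath rates.

\begin{open_problem}
Show that $\Gamma(\xi^5t)$ converges as $\beta\to\infty$, and identify the limit.
\end{open_problem}

\begin{open_problem}
For $k=L/2$, is $\Tmix\asymp\Trel\log(2+L/\xi)$ for all $L$ and $\beta$?
\end{open_problem}

At a fixed temperature, the order $L^2$ of the relaxation time is due to Lu and Yau \cite{LY}; see also Cancrini and Martinelli \cite{CM}. These results hold in any dimension under a spatial mixing condition, and their constants depend on that condition. The same is true of the bound $t^{-d/2+\varepsilon}$ of Cancrini, Cesi and Roberto \cite{CCR} for relaxation in infinite volume. Sharp long-time asymptotics for non-gradient exclusion processes with product equilibria were found by Gu and Yang \cite{GY}. Near criticality, Spohn and Yau \cite{SY} studied the bulk diffusivity. For the chain at low temperature, the picture of diffusing domains was developed in the physics literature \cite{CKS,GL}. Grynberg \cite{Gr} computed the gap numerically, and found an exponent close to $3.11$ for its dependence on $L$ at low temperature. By the first line of \eqref{eq:four}, the exponent for $k\asymp L\le\xi$ is $3$.

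Our upper bounds use the classical correspondence between exclusion and zero-range processes. The zero-range process that appears has decreasing rates, which degenerate as $q\to0$; for constant rates the gap was found by Morris \cite{Mo}. The main step is Proposition \ref{prop:urn}, a Poincar\'e inequality whose energy is the \emph{largest} change caused by relocating one particle. On a segment, this energy can be compared with the Dirichlet form at the cost of one factor of the length.

\section{Definitions and notations}

For a finite chain with reversible law $\BP$ and rates $r$, the \emph{conductance} of an edge $\{\sigma,\sigma'\}$ is $\BP(\sigma)r(\sigma,\sigma')$. The Dirichlet form $\CE(f)$ is the sum over edges of the conductance times $|f(\sigma)-f(\sigma')|^2$, and $\Trel=\sup_f\Var(f)/\CE(f)$. For our rates the conductance is $\min\{\BP(\sigma),\BP(\sigma')\}$. Functions are real valued, except for Fourier modes and the test functions of Section \ref{sec:ringlower}.

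\subsection{slots}
Consider an interval with a fixed number of particles and with frozen boundary spins, the left one being a hole. Every other boundary condition reduces to this case by flipping all spins. The holes inside the interval divide it into $h$ \emph{slots}. Let $\omega_j\ge0$ be the number of particles in slot $j$. If the right boundary spin is a particle, we count it in $\omega_h$ and put $S_0=\{h\}$. Otherwise we put $S_0=\emptyset$. Let $s=|S_0|$. With $k$ the total count, the state space is
\[
\Omega_k=\Big\{\omega\in\BZ_{\ge0}^h:\ \sum_j\omega_j=k,\ S_0\subseteq\supp\omega\Big\}.
\]
We call $N(\omega)=|\supp\omega|$ the \emph{level} of $\omega$. There are $2N-s$ disagreeing bonds, so the Gibbs measure is proportional to $w(\omega)=q^{N(\omega)}$.

The edges of the dynamics are the pairs $\{\zeta+\delta_j,\zeta+\delta_{j+1}\}$ with $\zeta\in\Omega_{k-1}$ and $1\le j<h$. Let $\CE_w$ be the Dirichlet form computed with the unnormalized weights $w$. Define
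\[
O(\zeta)=\max_{x,y}|f(\zeta+\delta_x)-f(\zeta+\delta_y)|,\qquad
\CD=\sum_{\zeta\in\Omega_{k-1}}w(\zeta)O(\zeta)^2 .
\]
The edge indexed by $(\zeta,j)$ has unnormalized conductance at least $qw(\zeta)$. Hence Cauchy--Schwarz gives
\begin{equation}\label{eq:resist}
\CD\le\frac hq\,\CE_w(f).
\end{equation}

For a nonempty $S\supseteq S_0$ with $|S|=n$, let $\Omega_k(S)$ be the set of configurations with support exactly $S$. Its cardinality is $b_k(n)=\binom{k-1}{n-1}$. We write $\CD(S)$ for the part of $\CD$ coming from $\Omega_{k-1}(S)$, and $\CD_n$ for the part coming from level $n$. We will use the P\'olya urn property:
\begin{itemize}
\item[(P)] If $\zeta$ is uniform on $\Omega_{j-1}(S)$ and $y$ is chosen with probability $\zeta_y/(j-1)$, then $\omega=\zeta+\delta_y$ is uniform on $\Omega_j(S)$. Given $\omega$, the slot $y$ has probability $(\omega_y-1)/(j-n)$.
\end{itemize}
Indeed, the pair $(\omega,y)$ has probability proportional to $\omega_y-1$, and $\sum_{y\in S}(\omega_y-1)=j-n$.

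\subsection{three standard gap estimates}
The first fact combines the path coupling of Bubley and Dyer with Chen's bound on the gap \cite[Theorems 14.6 and 13.1]{LP}.
\begin{itemize}
\item[(F1)] Give the state space of a finite reversible discrete-time chain the metric of a connected graph. If from any two neighbors one step can be coupled with expected distance at most $1-\kappa$, then the gap is at least $\kappa$.
\item[(F2)] On the $n$-subsets of a finite set, remove a uniform element, and then add a uniform element from the complement of what remains. This down-up chain has gap at least $1/n$. So does the up-down chain on $(n-1)$-subsets.
\item[(F3)] A continuous-time birth and death chain on $\{m,\dots,M\}$ has gap at least $1$ if its birth rates are nonincreasing and its death rates satisfy $d_m=0$ and $d_{n+1}-d_n\ge1$.
\end{itemize}
For (F2), two sets that differ in one element coalesce with probability at least $1/n$, and can be coupled never to differ in more. The two chains have the same nonzero eigenvalues. For (F3), the difference of two copies started at $n+1$ and $n$ has drift at most $-1$ under the monotone coupling. Apply (F1) to a sufficiently lazy discretization.

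\subsection{counting clusters on the ring}
On $\BZ_L$ we always assume $3\le k\le L/2$ and put $h=L-k$. Conditioning on a hole at a given site gives the interval model with $h$ slots and $S_0=\emptyset$. The number of holes is fixed, so this conditioning does not change the law of a rotation invariant quantity. Let $M_+$ and $M_-$ count the isolated particles and the isolated holes.

\begin{lemma}\label{lem:count}
The following bounds hold:
\begin{gather*}
\BE[N(N-1)]\le qkh,\qquad \BE N\le\min\{k,\ 3h/5,\ 1+\sqrt{qkh}\},\\
\BE M_+\le qh,\qquad \BE M_-\le qk,\qquad \BE[M_+;N\ge3]\le q^2kh^2 .
\end{gather*}
\end{lemma}

\begin{proof}
We have $\BP(N=n)\propto q^n\binom hn\binom{k-1}{n-1}$. Comparing consecutive terms gives, for every $g$,
\[
\BE[N(N-1)g(N)]=q\,\BE[(k-N)(h-N)g(N+1)].
\]
In particular $\BE[N(N-1)]\le q(k-1)(h-1)$, and Jensen's inequality gives $\BE N\le1+\sqrt{qkh}$. Clearly $N\le k$. The mean of $N$ increases with $q$, and at $q=1$ it equals $kh/(L-1)\le3h/5$.

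Given $N$, the lengths of the runs of particles and of holes are uniform compositions of $k$ and of $h$. Therefore
\[
\BE[M_+\mid N]=\frac{N(N-1)}{k-1},\qquad \BE[M_-\mid N]=\frac{N(N-1)}{h-1}.
\]
This gives the bounds on $\BE M_\pm$. Taking $g(n)=\mathbf 1_{n\ge3}$ gives $\BE[M_+;N\ge3]\le qh\,\BP(N\ge2)\le q^2kh^2$.
\end{proof}

\section{A Poincar\'e inequality on an interval}

In this section $h,k\ge1$ are arbitrary. Put
\[
\theta=qh,\qquad \nu=\min\{h,k,\sqrt{\theta k}\},\qquad
V_m=\min_{a\in\mathbb R}\sum_{\omega\in\Omega_k:\,N(\omega)\ge m}w(\omega)(f(\omega)-a)^2 .
\]
Thus $V_1$ is the unnormalized variance of $f$. One should think of $1+\nu$ as the typical number of clusters.

\begin{proposition}\label{prop:urn}
For every $f:\Omega_k\to\mathbb R$,
\begin{equation}
V_1\le C\Big(\frac k\theta+\frac{k^2}\nu+\theta\Big)\CD .
\end{equation}
\end{proposition}

The plan is to equilibrate the cluster sizes on a fixed support, and then to equilibrate the support by growing new clusters one particle at a time. On level $n$ this costs $(k^2+\theta k)/n$, which is too much when $n\ll\nu$. We therefore use it only on the high levels. On a low level, creating a new cluster gains a constant factor in weight. This lets us transport the low levels to the high ones.

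\subsection{high levels}
Let $\varphi(S)$ be the average of $f$ over $\Omega_k(S)$, and let $W(S)=q^{|S|}b_k(|S|)$ be the weight of this set.

\begin{lemma}\label{lem:support}
Let $S\supseteq S_0$ and $1\le n=|S|\le k$. Then
\begin{equation}\label{eq:fixed}
\sum_{\omega\in\Omega_k(S)}w(\omega)(f(\omega)-\varphi(S))^2\le\frac{k^2}{n}\,\CD(S).
\end{equation}
If $n<k$, $x\notin S$ and $S'=S\cup\{x\}$, then
\begin{equation}\label{eq:add}
W(S')(\varphi(S')-\varphi(S))^2\le\frac{2qk}{n}\,\CD(S)+\frac{2k^2}{n^2}\,\CD(S').
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{eq:fixed} we may assume $r=k-n\ge1$. Consider the chain on $\Omega_k(S)$ that removes a particle from slot $y$ with probability $(\omega_y-1)/r$, and then adds one as in (P). It is reversible for the uniform law. Its Dirichlet form is the average, over a uniform $\zeta\in\Omega_{k-1}(S)$, of the variance of $f(\zeta+\delta_y)$. This is at most the average of $O(\zeta)^2$.

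Start two copies at the neighbors $\zeta+\delta_u$ and $\zeta+\delta_v$. With probability $1/r$ remove the two extra particles, after which the copies agree. Otherwise remove a particle from the same slot in both. In that case the additions can be made in the same slot except with probability $1/(k-1)$, when the distance becomes $2$. The expected distance is
\[
\Big(1-\frac1r\Big)\Big(1+\frac1{k-1}\Big)=1-\frac{n}{r(k-1)} .
\]
Since $b_k(n)/b_{k-1}(n)=(k-1)/r$, fact (F1) gives \eqref{eq:fixed}.

For \eqref{eq:add}, let $\psi(a)$ be the average of $f$ over $\Omega_{k-a}(S)+a\delta_x$, for $0\le a\le k-n$. For $a<k-n$, let $\bar O(a)$ be the average of $O$ over $\Omega_{k-a-1}(S)+a\delta_x$. Take $\zeta$ uniform in this last set. Adding a particle at $x$ gives the law that defines $\psi(a+1)$. Adding one inside $S$ as in (P) gives the law that defines $\psi(a)$. Hence $|\psi(a+1)-\psi(a)|\le\bar O(a)$.

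Under the uniform law on $\Omega_k(S')$, the event $\{\omega_x>a\}$ has probability $b_{k-a}(n+1)/b_k(n+1)$. Moreover $b_{k-a}(n+1)/b_{k-a-1}(n)=(k-a-1)/n\le k/n$. Since $\psi(0)=\varphi(S)$,
\[
|\varphi(S')-\varphi(S)|\le\sum_{a=0}^{k-n-1}\frac{b_{k-a}(n+1)}{b_k(n+1)}\,\bar O(a)
\le\bar O(0)+\frac{k}{n\,b_k(n+1)}\sum_{\zeta\in\Omega_{k-1}(S')}O(\zeta).
\]
Square, multiply by $W(S')$, and apply Cauchy--Schwarz to each term. The bounds $b_k(n+1)\le\frac kn b_{k-1}(n)$ and $|\Omega_{k-1}(S')|\le b_k(n+1)$ then give \eqref{eq:add}.
\end{proof}

\begin{lemma}\label{lem:high}
Let $1\le m\le M:=\min\{h,k\}$ and $B_m=\min_a\sum_{|S|=m}W(S)(\varphi(S)-a)^2$. Then
\begin{equation}\label{eq:high}
V_m\le\frac{9(k^2+\theta k)}{m}\,\CD+B_m .
\end{equation}
If $m\le M/2$, then $B_m\le32m(1+k/\theta)\CD$.
\end{lemma}

\begin{proof}
Let $W_n$ be the total weight of level $n$. Then
\begin{equation}\label{eq:ratio}
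(n+1-s)\frac{W_{n+1}}{W_n}=\frac{q(h-n)(k-n)}{n}.
\end{equation}
Let $\varepsilon_n$ be the average of $(\varphi(S')-\varphi(S))^2$ over all $S_0\subseteq S\subset S'$ with $|S|=n$ and $|S'|=n+1$. Each such $S'$ contains $n+1-s$ admissible sets $S$. Summing \eqref{eq:add} gives
\[
\CG:=\sum_{n=m}^{M-1}(n+1-s)W_{n+1}\varepsilon_n\le\frac{2\theta k+4k^2}{m}\,\CD .
\]

Let $\bar\varphi_n$ and $v_n$ be the mean and variance of $\varphi$ on level $n$, where all supports have equal weight. The down-up and up-down chains between levels $n$ and $n+1$ both have Dirichlet form at most $\varepsilon_n$. Applying (F2) to the sets $S\setminus S_0$, we get
\[
\max\{v_n,v_{n+1}\}\le(n+1-s)\varepsilon_n .
\]
Consequently $\sum_{n>m}W_nv_n\le\CG$. If $m<M$, we also get $B_m=W_mv_m\le(W_m/W_{m+1})\CG$.

Next consider the chain on $\{m,\dots,M\}$ with birth rates \eqref{eq:ratio} and with death rates $n-s$ for $n>m$. It is reversible for $(W_n)$ and satisfies (F3), since $s\le1\le m$. By Jensen's inequality $(\bar\varphi_{n+1}-\bar\varphi_n)^2\le\varepsilon_n$. Therefore
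\[
\min_a\sum_{n\ge m}W_n(\bar\varphi_n-a)^2\le\CG .
\]
Split $V_m$ into the variance within supports, between supports of one level, and between levels. By \eqref{eq:fixed} we obtain $V_m\le(k^2/m)\CD+2\CG+B_m$, which implies \eqref{eq:high}. Finally, if $m\le M/2$ then \eqref{eq:ratio} gives $W_m/W_{m+1}\le8m^2/(\theta k)$, and the bound on $B_m$ follows.
\end{proof}

\subsection{low levels}

\begin{lemma}\label{lem:low}
If $2\le m\le\nu/12$, then $V_1\le2V_m+C(k/\nu)^2\CD$.
\end{lemma}

\begin{proof}
Subtract from $f$ the constant that attains $V_m$, and put $Q_n=\sum_{N(\omega)=n}w(\omega)f(\omega)^2$. Fix $1\le n<m$ and let $A=\lceil48n/\theta\rceil$. Since $n\le\nu/12$, $\nu^2\le\theta k$ and $\nu\le\min\{h,k\}$, we have
\[
nA\le k/3+k/12\le k/2,\qquad A\le 5k/\nu,\qquad n\le h/2 .
\]
Given $\omega$ on level $n$, make three independent choices:
\begin{itemize}
\item a uniform empty slot $x$;
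\item a slot $y$, with probability proportional to $\omega_y\mathbf 1_{\omega_y>A}$;
\item a uniform $a\in\{1,\dots,A\}$.
\end{itemize}
The slots with $\omega_y>A$ hold at least $k/2$ particles. So a given $x$ has probability at most $2/h$, and a given $y$ has probability at most $2\omega_y/k$.

Put $\omega^j=\omega+j(\delta_x-\delta_y)$ for $j\le A$, and $\zeta^j=\omega^j-\delta_y$ for $j<A$. Slot $y$ is occupied in all of these configurations. Since $\omega^j=\zeta^j+\delta_y$ and $\omega^{j+1}=\zeta^j+\delta_x$,
\begin{equation}\label{eq:path}
f(\omega)^2\le2f(\omega^a)^2+2A\sum_{j=0}^{A-1}O(\zeta^j)^2 .
\end{equation}
Average \eqref{eq:path} over the choices, multiply by $w(\omega)$, and sum over level $n$. We bound the coefficient of each resulting term.

Let $\omega'$ be on level $n+1$. The equation $\omega^a=\omega'$ and the pair $(x,y)$ determine $a=\omega'_x$ and $\omega$, and $\omega_y\le\omega'_y+A$. Moreover
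\[
\sum_{x\in\supp\omega'}\ \sum_{y\in\supp\omega'\setminus\{x\}}\frac2h\cdot\frac{2(\omega'_y+A)}{k}
\le\frac{4(n+1)(k+nA)}{hk}\le\frac{12n}{h}.
\]
The value of $a$ has probability $1/A$, and $w(\omega)=w(\omega')/q$. So the first term of \eqref{eq:path} contributes at most $\frac{24n}{\theta A}Q_{n+1}\le\frac12Q_{n+1}$.

For $j\ge1$, the configuration $\zeta=\zeta^j$ is on level $n+1$. Together with $(x,y)$ it determines $j=\zeta_x$ and $\omega$, and $\omega_y\le\zeta_y+A$. By the same count, these terms contribute at most $2A\frac{12n}\theta\CD_{n+1}\le A^2\CD_{n+1}$.

Finally, $\zeta=\zeta^0$ is on level $n$, and $\sum_{y\in\supp\zeta}2(\zeta_y+1)/k\le3$. This term contributes at most $6A\CD_n$. Altogether
\[
Q_n\le\tfrac12Q_{n+1}+C(k/\nu)^2(\CD_n+\CD_{n+1}).
\]
Summing over $n<m$ gives $\sum_{n<m}Q_n\le Q_m+C(k/\nu)^2\CD$. Since $\sum_{n\ge m}Q_n=V_m$, the lemma follows.
\end{proof}

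\begin{proof}[Proof of Proposition \ref{prop:urn}]
If $h=1$, or if $k=s=1$, there is only one configuration. If $k=1$ and $s=0$, then $V_1\le qh\,O(0)^2=\theta\CD$. So assume $h,k\ge2$, and take $m=\max\{1,\lfloor\nu/12\rfloor\}\le M/2$. By Lemma \ref{lem:high}, and by Lemma \ref{lem:low} if $m\ge2$,
\[
V_1\le C\Big(\frac{k^2+\theta k}{\nu}+(1+\nu)\Big(1+\frac k\theta\Big)\Big)\CD .
\]
Each of $1$, $\nu$ and $\nu k/\theta$ is at most $k^2/\nu$. If $\theta\le k$, the same is true of $\theta k/\nu$. If $\theta>k$, then $h>k$ and $\nu=k$, so $\theta k/\nu=\theta$.
\end{proof}

\subsection{relaxation time of an interval}

\begin{corollary}\label{cor:interval}
\begin{enumerate}
\item On an interval of length $\ell\ge\xi$, with any boundary spins and any number of particles, $\Trel\le C\ell^2\xi^3$.
\item If $S_0=\emptyset$ and $k\le h$, then
\[
\Trel\le C\min\Big\{\frac{kh^2}q,\ \frac k{q^2}+h^{1/2}\Big(\frac kq\Big)^{3/2}+h^2\Big\}.
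\]
\end{enumerate}
\end{corollary}

\begin{proof}
Proposition \ref{prop:urn} and \eqref{eq:resist} give
\[
\Trel\le C\Big(\frac k{q^2}+\frac{k^2}q+\frac{hk}q+h^{1/2}\Big(\frac kq\Big)^{3/2}+h^2\Big).
\]
Part (1) follows from $h,k\le\ell+1$ and $q=\xi^{-2}$. If $k\le h$, then $k^2/q\le hk/q$, and $hk/q$ is a weighted geometric mean of the last two terms. This proves the second bound in (2).

If $qh^2\ge1$, each term of that bound is at most $kh^2/q$. It remains to prove the first bound when $qh^2<1$. Then $\theta<1$, and \eqref{eq:high} gives $V_1\le18k^2\CD+B_1$. Join $k\delta_j$ to $k\delta_{j+1}$ by moving the particles one at a time. Each such path has $k$ edges of unnormalized conductance at least $q^2$, and the paths are edge disjoint. Hence
\[
B_1\le qh^2\sum_{j<h}\big(f(k\delta_{j+1})-f(k\delta_j)\big)^2\le\frac{kh^2}{q}\,\CE_w(f).
\]
By \eqref{eq:resist}, $k^2\CD$ obeys the same bound.
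\end{proof}

\section{The ring}

\subsection{upper bound}
We open the ring at a uniformly chosen hole. The next lemma shows that the position of this hole carries little information.

\begin{lemma}\label{lem:cut}
For every $f$, we have $\Var(f)\le\frac5{2L}\sum_{x\in\BZ_L}\Var(f\mid\sigma_x=-1)$.
\end{lemma}

\begin{proof}
Let $X$ be a uniform hole of $\sigma$. Then $X$ is uniform on $\BZ_L$, and given $X=x$ the law of $\sigma$ is $\BP(\,\cdot\mid\sigma_x=-1)$. Let $Uf=\BE[f\mid X]$. By the law of total variance, it suffices to show that $\|U\|^2\le3/5$ on functions of mean zero.

The adjoint of $U$ averages a function on $\BZ_L$ over the holes. The operator $UU^*$ commutes with rotations, so its eigenvalues on functions of mean zero are
\[
h^{-2}\,\BE\Big|\sum_{x:\sigma_x=-1}e^{i\kappa x}\Big|^2,\qquad \kappa=\frac{2\pi j}L,\quad 1\le j<L .
\]
If $\kappa=\pi$, each run of holes contributes $0$ or $\pm1$ to the sum. The eigenvalue is then at most $\BE N^2/h^2\le\BE N/h\le3/5$, by Lemma \ref{lem:count}.

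If $\kappa\ne\pi$, then $\sum_x\cos(\kappa x+\alpha)=0$ and $\sum_x\cos^2(\kappa x+\alpha)=L/2$ for every $\alpha$. The modulus of the sum is therefore at most
\[
\max_\alpha\frac12\sum_x|\cos(\kappa x+\alpha)|\le\frac{L}{2\sqrt2}\le\frac h{\sqrt2},
\]
and the eigenvalue is at most $1/2$.
\end{proof}

Since $\BP(\sigma_x=-1)\ge1/2$, the Dirichlet form of the interval obtained by freezing a hole at $x$ is at most $2\CE(f)$. Lemma \ref{lem:cut} and Corollary \ref{cor:interval}(2) now give
\[
\Trel\le C\min\Big\{\frac{kL^2}q,\ \frac k{q^2}+L^{1/2}\Big(\frac kq\Big)^{3/2}+L^2\Big\}.
\]
The largest of the three summands is the first if $q\le1/(kL)$, the second if $1/(kL)\le q\le k/L$, and the third if $q\ge k/L$. This proves the upper bounds in Theorem \ref{thm:ring}.

\subsection{lower bound}\label{sec:ringlower}
We attach to each particle a point of the unit circle, which is the same for all particles of a cluster. When there are many clusters, the sum of these points is a slow mode. When there is one cluster, the sum fluctuates too quickly, because of single particles that leave and return. We then use a kind of median, which ignores one stray particle.

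Lift the holes to a sequence $\dots<x_j<x_{j+1}<\dots$ in $\BZ$ with $x_{j+h}=x_j+L$. Slot $j$ lies between $x_j$ and $x_{j+1}$. Give each particle in it the \emph{mark}
\[
\chi_j=\exp\Big(2\pi i\,\frac{x_j+\dots+x_{j+h-1}}{hL}\Big).
\]
We have $\chi_{j+1}=e^{2\pi i/h}\chi_j$, so the marks are well defined on the ring. Call them $z_1,\dots,z_k$. They have two properties.
\begin{enumerate}
\item Rotating $\sigma$ by one site multiplies all marks by $e^{2\pi i/L}$.
\item An exchange multiplies all marks by a common factor $e^{\pm2\pi i/(hL)}$. It multiplies the mark of the moving particle by a further factor $e^{\mp2\pi i/h}$.
\end{enumerate}

There are three types of edges: moves of an isolated particle that preserve $N$, moves of an isolated hole that preserve $N$, and moves that change $N$. Their total conductances are at most $\BE M_+$, $\BE M_-$ and $2q\BE N$ respectively. For the last type we count each edge from its endpoint with fewer clusters, and use that a configuration admits $2N$ exchanges. This count of exchanges also bounds the total conductance $J$ of all edges by $\BE N$. So Lemma \ref{lem:count} gives
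\begin{equation}\label{eq:J}
J\le\min\{k,2qL\}.
\end{equation}

\begin{proof}[Proof of the lower bounds for $qkL\ge1$]
Let $G=z_1+\dots+z_k$. Property (1) gives $\BE G=0$, and property (2) gives $\CE(G)\le CJ/L^2$.

The modulus $|G|=|\sum_j\omega_je^{2\pi ij/h}|$ is rotation invariant. We may therefore compute its law given a hole at $0$. The variables $\omega_1,\dots,\omega_h$ are then exchangeable and sum to $k$. Using also $\sum_j\omega_j^2\ge k^2/N$ and $\BE N\le3h/5$, we get
\[
\BE|G|^2=\frac{h\,\BE\sum_j\omega_j^2-k^2}{h-1}\ge\frac{k^2}{\BE N}-\frac{k^2}h\ge\frac{2k^2}{5\,\BE N}.
\]
Thus $\Trel\ge ck^2L^2/(J\,\BE N)$. The bounds $J\le k$ and $\BE N\le k$ give $\Trel\ge cL^2$. The bounds $J\le2qL$ and $\BE N\le2\sqrt{qkL}$ give $\Trel\ge cL^{1/2}(k/q)^{3/2}$.
\end{proof}

\begin{proof}[Proof of the lower bounds for $qkL\le1$]
For $u,v,z\in\mathbb C$, let
\[
K(u,v,z)=\frac{|v-z|\,u+|z-u|\,v+|u-v|\,z}{P},\qquad P=|v-z|+|z-u|+|u-v|,
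\]
be the incenter of the triangle, with $K(u,u,u)=u$. This function is continuous and symmetric, commutes with rotations, and satisfies $K(u,u,z)=u$. Varying $u$ away from $v$ and $z$ gives
\[
P\,dK=|v-z|\,du+(v-K)\,d|z-u|+(z-K)\,d|u-v| .
\]
Each of $|v-z|$, $|v-K|$ and $|z-K|$ is at most $P/2$. So $K$ is $\frac32$-Lipschitz in each variable.

Let $F$ be the average of $K(z_i,z_j,z_l)$ over all triples $i<j<l$. Then $|F|\le1$, and $F$ is $(5/k)$-Lipschitz in each mark. If $k-1$ of the marks coincide, $F$ equals their common value. By property (1) and Lemma \ref{lem:count},
\[
\BE F=0,\qquad \BE|F|^2\ge\BP(N=1)\ge1-qkh/2\ge1/2 .
\]

Call an edge \emph{idle} if the $k-1$ particles that do not move occupy a single slot. Along an idle edge $F$ changes only by the common factor in (2), hence by at most $C/L^2$. Along any edge it changes by at most $C/(kL)$. We bound the total conductance of the edges that are not idle, type by type.
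\begin{itemize}
\item If an isolated particle moves and $N$ is preserved, then $N\ge3$. These edges contribute at most $\BE[M_+;N\ge3]\le q^2kh^2$.
\item The edges of the second type contribute at most $\BE M_-\le qk$.
\item If $N$ changes, its smaller value is at least $2$. These edges contribute at most $2q\BE[N;N\ge2]\le2q^2kh$.
\end{itemize}
Together with \eqref{eq:J}, this gives
\[
\CE(F)\le C\,\frac{qk+q^2kL^2}{k^2L^2}+C\,\frac{qL}{L^4}\le C\Big(\frac q{kL^2}+\frac{q^2}k\Big).
\]
Hence $\Trel\ge c\min\{kL^2/q,\ k/q^2\}$. This completes the proof of Theorem \ref{thm:ring}.
\end{proof}

\subsection{mixing time}
A set of very small measure contains only configurations with many clusters, and Lemma \ref{lem:high} shows that the dynamics leaves such a set quickly. To exploit this we use the spectral profile bound of Goel, Montenegro and Tetali \cite[Theorem 1.1]{GMT}. Let $\Phi(r)$ be the infimum of $\CE(f)/\Var(f)$ over nonconstant $f\ge0$ with $\BP(f>0)\le r$, and let $\BP_*=\min_\sigma\BP(\sigma)$. Their theorem implies
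\begin{equation}\label{eq:GMT}
\Tmix\le\int_{4\BP_*}^{8}\frac{2\,dr}{r\,\Phi(r)} .
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:mix}]
Here $qL^2\le1$, so $\Trel\asymp T:=L^3/q$. The lower bound follows from the general inequality $\Tmix\ge\Trel\log2$.

Let $1\le m<k$, and let $f$ vanish on $\{N\le m\}$. Freeze a hole at $x$. In Lemma \ref{lem:high} we then have $B_m=0$ and $\theta k\le1/4$. By \eqref{eq:ratio}, level $m$ carries at least half of the weight of $\{N\ge m\}$. Since $f$ vanishes on that level, Cauchy--Schwarz gives $\sum wf^2\le2V_m$. By \eqref{eq:high} and \eqref{eq:resist}, this is at most $C(T/m)\CE_w(f)$. Normalizing and averaging over $x$, we get
\[
\BE f^2\le C(T/m)\,\CE(f).
\]
Every configuration satisfies $\BP(\sigma)=q^{N(\sigma)-1}\BP(N=1)/L\ge q^{N(\sigma)}$, because $\BP(N=1)\ge1/2$ and $2L\le1/q$. So $\BP_*\ge q^k$, and a set of measure less than $q^m$ is contained in $\{N>m\}$. It follows that $\Phi(r)\ge cm/T$ for $r<q^m$. Also $\Phi(r)\ge c/T$ for all $r$. By \eqref{eq:GMT},
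\[
\Tmix\le CT\Big(\log\frac8q+\sum_{m=1}^{k-1}\frac1m\log\frac1q\Big)\le CT\beta\log L .\qedhere
\]
\end{proof}

\section{The infinite chain}

We now prove Theorem \ref{thm:line}. Norms and inner products are those of $L^2(\mu)$. The semigroup $P_t$ is self-adjoint, and local functions form a core for its generator \cite[Chapters I and IV]{Li}. Writing $r_x$ for the exchange rate at the bond $\{x,x+1\}$, the Dirichlet form is
\[
\CE(f)=\frac12\sum_x\mu\Big(r_x(\sigma)\big(f(\sigma^{x,x+1})-f(\sigma)\big)^2\Big).
\]
We have $\Gamma(t)=\langle\sigma_0,P_t\sigma_0\rangle$, and the spectral theorem gives
\begin{equation}\label{eq:spectral}
\|P_t\sigma_0\|^2=\Gamma(2t)\le\Gamma(t)\le1,\qquad \CE(P_t\sigma_0)\le\Gamma(t)/t .
\end{equation}
Under $\mu$ the bonds disagree independently, each with probability $p=1/(1+\xi)$. For a finitely supported $\psi$, put $g_\psi=\sum_x\psi(x)\sigma_x$. By \eqref{eq:static},
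\begin{equation}\label{eq:linear}
\|g_\psi\|^2\le\xi\sum_x\psi(x)^2 .
\end{equation}

\subsection{upper bound}
We condition $\sigma_0$ on the magnetization of longer and longer intervals, and pay for each step with Corollary \ref{cor:interval}. Dyadic telescoping of this kind is standard for conservative systems; see Gon\c{c}alves and Jara \cite{GJ}. It requires an equivalence of ensembles that is uniform in $\beta$, which we obtain from a reflection.

Let $\CF_R$ be the $\sigma$-field generated by the spins outside $[-2R,2R]$ and the sum of the spins inside. It decreases with $R$.

\begin{lemma}\label{lem:ensembles}
For every integer $R\ge1$, we have $\|\mu(\sigma_0\mid\CF_R)\|\le5\sqrt{\xi/R}$.
\end{lemma}

\begin{proof}
Fix $1\le x\le R$. Let $i$ be the largest index in $\{1,\dots,R\}$ with $\sigma_{-i}=\sigma_{x+i}$, and let $A_x$ be the event that there is none. Outside $A_x$, reverse the order of the spins in $[-i,x+i]$. On $A_x$, do nothing. This map preserves $i$ and $A_x$, so it is an involution. It also preserves the energy and the variables generating $\CF_R$. Outside $A_x$ it interchanges $\sigma_0$ and $\sigma_x$. Hence
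\[
\|\mu(\sigma_0-\sigma_x\mid\CF_R)\|\le2\mu(A_x)^{1/2}.
\]
As $i$ increases, the product $\sigma_{-i}\sigma_{x+i}$ changes sign independently at each step, with probability $2p(1-p)\ge p$. So $\mu(A_x)\le(1-p)^{R-1}\le2/(pR)\le4\xi/R$. Now average over $x$, and apply \eqref{eq:linear} to $R^{-1}\sum_{x=1}^R\sigma_x$.
\end{proof}

Put $R_j=2^j\lceil\xi\rceil$, $u_j=\mu(\sigma_0\mid\CF_{R_j})$ and $u_{-1}=\sigma_0$. Then $\|u_j\|\le5\cdot2^{-j/2}$ for all $j\ge-1$. For a local $f$, Corollary \ref{cor:interval}(1) gives
\[
\|f-\mu(f\mid\CF_{R_j})\|^2\le CR_j^2\xi^3\CE(f)\le C4^j\xi^5\CE(f).
\]
Since $\langle u_{j-1}-u_j,f\rangle=\langle u_{j-1},f-\mu(f\mid\CF_{R_j})\rangle$, summing over $0\le j\le n$ yields
\[
|\langle\sigma_0,f\rangle|\le C2^{-n/2}\|f\|+C2^{n/2}\big(\xi^5\CE(f)\big)^{1/2}.
\]
This inequality extends to the domain of $\CE$. For $t\ge\xi^5$, take $f=P_t\sigma_0$ and choose $n$ with $4^n\le t/\xi^5<4^{n+1}$. By \eqref{eq:spectral} we get $\Gamma(t)\le C2^{-n/2}\Gamma(t)^{1/2}$, that is, $\Gamma(t)\le C(\xi^5/t)^{1/2}$. For $t\le\xi^5$ we use $\Gamma(t)\le1$.

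\subsection{lower bound}
Here we follow the classical variational argument, which compares the mobility $\xi^{-2}$ with the susceptibility $\xi$. It shows that a magnetization profile of width $R\ge\xi$ persists for a time of order $R^2\xi^3$.

An exchange across a disagreeing bond has rate $q$, unless an adjacent bond also disagrees. Therefore
\[
\mu(r_x;\ \sigma_x\ne\sigma_{x+1})\le p(q+2p)\le3\xi^{-2}.
\]
Let $R\ge\xi$ and $\psi(x)=\max\{0,1-|x|/R\}$. The last display gives $\CE(g_\psi)\le C\xi^{-2}/R$. By \eqref{eq:static},
\[
\|g_\psi\|^2\ge\frac14\sum_{|x|,|y|\le R/2}(\tanh\beta)^{|x-y|}\ge c\,\xi R .
\]
Choose $R=\xi+C_1(t/\xi^3)^{1/2}$, with $C_1$ a sufficiently large universal constant. Then
\[
\langle g_\psi,P_tg_\psi\rangle\ge\|g_\psi\|^2-t\,\CE(g_\psi)\ge c\,\xi R .
\]
By translation invariance, the left side equals $\langle g_{\psi*\psi},P_t\sigma_0\rangle$. By \eqref{eq:spectral} and \eqref{eq:linear}, this is at most $C(\xi R^3)^{1/2}\Gamma(t)^{1/2}$. We conclude that
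\[
\Gamma(t)\ge\frac{c\,\xi}{R}\ge c\Big(1+\frac t{\xi^5}\Big)^{-1/2},
\]
which completes the proof of Theorem \ref{thm:line}. \qed

\end{document}
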